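\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}
\newtheorem{rk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\iv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Conjugacy of finite subgroups in semihyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a semihyperbolic group with infinitely many conjugacy classes of finite subgroups. A finite group occurs in infinitely many conjugacy classes in some semihyperbolic group of finite virtual cohomological dimension if and only if it is not solvable.
\end{abstract}

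\tableofcontents

\section{Introduction}

Let $\Gamma$ be a finitely generated group with word metric $d$. Suppose that for every $g\in\Gamma$ we have chosen a path $\sigma_g$ from $1$ to $g$, which stays at $g$ once it has arrived. The group is called \emph{semihyperbolic} \cite{AB} if, for some constant $M$, these paths can be chosen to be $(M,M)$-quasi-geodesics such that
\begin{equation}\label{ft}
d\big(a\sigma_g(t),\sigma_{agb}(t)\big)\le M
\end{equation}
for all $g$ and $t$, whenever each of $a,b$ is a generator or $1$.

This is the standard coarse form of non-positive curvature, for the following reasons (see \cite{AB} and \cite[III.$\Gamma$.4]{BH}).

{\bf A}) Hyperbolic, CAT(0) and biautomatic groups are semihyperbolic.

{\bf B}) A semihyperbolic group has type $FP_\infty$ and at most quadratic Dehn function, and the centralizer of any finite subset is again semihyperbolic.

{\bf C}) The conjugacy problem is decidable in every semihyperbolic group. Weaker conditions do not suffice. Bridson \cite{Br} showed that one cannot drop the left multiplier $a$ from (\ref{ft}) together with the bound on lengths. Olshanskii and Sapir \cite{OS}, answering a question of Rips, showed that a quadratic Dehn function is not enough.

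Non-positive curvature has a second classical consequence for conjugacy, which goes back to Cartan: \emph{the finite subgroups fall into finitely many conjugacy classes}. This is known for
\begin{itemize}
\item hyperbolic groups and CAT(0) groups \cite{BH},
\item systolic groups \cite{CO},
\item Helly groups and hierarchically hyperbolic groups \cite{HHP},
\item groups acting geometrically on a complete metric space and preserving a conical geodesic bicombing \cite{Ba}.
\end{itemize}
All of these groups are semihyperbolic. In each case the proof finds a center for a finite set of points. Condition (\ref{ft}) provides centers for ordered pairs of points, so one may ask whether it is the common reason.

\begin{prob}\label{pr}
Does every semihyperbolic group have only finitely many conjugacy classes of finite subgroups?
\end{prob}

We show that the answer is negative, and we determine which finite groups can be responsible in the finite-dimensional case.

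\begin{theorem}\label{t:main}
The following conditions on a finite group $Q$ are equivalent.
\begin{enumerate}
\item[(1)] $Q$ is not solvable.
\item[(2)] Some semihyperbolic group of finite virtual cohomological dimension has infinitely many conjugacy classes of subgroups isomorphic to $Q$.
\end{enumerate}
The group in (2) can be chosen linear over $\Z$ and virtually of type $F$.
\end{theorem}

If a group acts properly and cocompactly on a space in which each of its finite subgroups fixes a point, then it has finitely many conjugacy classes of finite subgroups. Finite groups preserving a conical bicombing on a complete space have fixed points \cite{Ba}. So we obtain

\begin{cor}
There is a semihyperbolic group which has no cocompact classifying space for proper actions, and which has no geometric action on a complete metric space preserving a conical geodesic bicombing.
\end{cor}

Groups that are virtually of type $F$ and have infinitely many conjugacy classes of finite subgroups were discovered by Leary and Nucinkis \cite{LN}. Leary \cite{Le} proved that, in that class, the finite groups which occur are exactly those not of prime power order; see also \cite{BCD}. Our examples are Leary--Nucinkis groups, for a special choice of the defining complex, multiplied by $\Z^2$. The argument that the finite subgroups are not conjugate is theirs. The work of this paper is the construction of the paths $\sigma_g$.

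\begin{theorem}\label{t:bb}
Let a finite group $Q$ act simplicially on a finite contractible complex $K$ so that the fixed set of every subgroup is empty or contractible. Let $N$ be the Bestvina--Brady group of the barycentric subdivision of $K$. Then $(N\rtimes Q)\times\Z^2$ is semihyperbolic.
\end{theorem}

The Dehn functions of Bestvina--Brady groups were studied in \cite{ABDDY} and classified in \cite{CGM}. They are not always quadratic, even for contractible complexes, so the subdivision in Theorem \ref{t:bb} cannot be omitted.

Our paths do not form a regular language. Thus we do not settle Problem \ref{pr} for biautomatic groups. Nor do we settle the conjugacy problem for automatic groups, which is raised in \cite{Ep,OS} and listed as open in \cite{BRS}.

To explain the construction, let us start with an example. Let $A$ be the right-angled Artin group of the path $a-b-c-d$. Let $\chi\colon A\to\Z$ send each generator to $1$, and let $N=\ker\chi$. To reach $a^nd^{-n}$ inside $N$, we read this word in $A$ and cancel the height of the current prefix by a power of a vertex. We think of the height as a \emph{load} resting on that vertex. While $a^n$ is being read, the load may rest on $a$ or $b$. While $d^{-n}$ is being read, it may rest on $c$ or $d$. In between we have to stop and carry it from $b$ to $c$, which takes time $n$. On the other hand, we must not stop between the letters of a long word in $a$ and $c$, because the load can stay on $b$ throughout. This way of pushing a path into the level set of $\chi$ comes from \cite{BB,ABDDY}.

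The difficulty is that the stops must depend on the word in a Lipschitz way at both ends. A single new letter may change the answer to the question whether a stop is needed, while the load is huge. We overcome this in three steps.

1. Every syllable of the word receives an \emph{importance}, which is small if the syllable can be erased cheaply from one of the ends. A set of syllables with no common neighbor causes a delay proportional to its least importance. Ramsey's theorem shows that such delays are sparse.

2. The syllables are scheduled by the critical path method: each is read halfway between its earliest and its latest possible time. The main lemma says that the syllables which are almost critical at a given moment are at least as important as the load, up to a constant factor.

3. The position of the load is computed from these syllables. The almost critical syllables in the past have a common neighbor, and so do those in the future. Hence only \emph{two} centers ever have to be averaged. This is why $Q$ need not fix a point of $K$.

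\section{Groups and heaps}

Throughout Sections 2--4, $Q$ and $K$ are as in Theorem \ref{t:bb}.

\subsection{The groups}

Let $L$ be the barycentric subdivision of $K$, and let $V$ be its vertex set. Thus $V$ is the set of simplices of $K$, and two vertices are adjacent when one is a proper face of the other. For $Z\subseteq V$, let $Z^\perp$ be the set of vertices that are equal or adjacent to every element of $Z$. We call $Z$ \emph{good} if $Z^\perp\ne\emptyset$, and \emph{bad} otherwise.

\begin{lemma}\label{center}
If $Z$ is non-empty and good, then $(Z\cup Z^\perp)^\perp$ is a non-empty chain.
\end{lemma}

\begin{proof}
Pick $w_0\in Z^\perp$. Suppose first that some elements of $Z$ are faces of $w_0$, and let $w$ be the face of $w_0$ that they span. Then $w$ is comparable with every element of $Z$. An element of $Z^\perp$ is either contained in one of these faces or contains all of them, so it is comparable with $w$. If no element of $Z$ is a face of $w_0$, the dual argument works for the intersection $w$ of all elements of $Z$.

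Finally, the elements of $(Z\cup Z^\perp)^\perp$ lie in $Z^\perp$, so they are comparable with each other.
\end{proof}

We denote the least element of this chain by $c(Z)$. The map $c$ is $Q$-equivariant, and $Z^\perp$ spans a cone with apex $c(Z)$.

Let $A$ be the right-angled Artin group generated by $V$, in which adjacent vertices commute. Let $\chi\colon A\to\Z$ send every vertex to $1$, and put $N=\ker\chi$. By \cite{BB}, $N$ has type $F$ and is generated by the elements $vw\iv$ with $v,w$ adjacent. We write $d_N$ for the corresponding word metric. The group $Q$ acts on $A$ and on $N$.

\subsection{Heaps}

A word $v_1^{a_1}\dots v_n^{a_n}$ with all $a_i\ne0$ is \emph{reduced} if any two occurrences of a vertex $v$ are separated by a vertex outside $v^\perp$. Two reduced words for the same element differ by swaps of commuting neighbors. We order the syllables by the transitive closure of the relation ``$i<j$ and $v_j\notin v_i^\perp$''. The resulting poset, labeled by the vertices $v_i$, depends only on the element.

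A \emph{heap} is such a labeled poset together with integer exponents $a(z)$ whose sum is zero. We allow zero exponents. Every $g\in N$ has a heap with non-zero exponents. We write $\bar z$ for the label of a syllable $z$, and put $|z|=|a(z)|$. For a set $U$ of syllables, $\chi(U)$ is the sum of their exponents, and $U$ is called good or bad according to its set of labels.

We measure distances between syllables in the extension graph $Y$ of Kim and Koberda \cite{KK}. Its vertices are the cosets $x\langle v^\perp\rangle$ with $x\in A$, labeled by $v\in V$. Two of them are adjacent if they intersect and have adjacent labels. We identify the $i$-th syllable with $v_1\dots v_{i-1}\langle v_i^\perp\rangle$. The distance $d$ between syllables does not depend on the exponents. It does not change when a maximal or a minimal syllable is added.

Let $D$ be the diameter of the $1$-skeleton of $L$. We use the following standard facts.

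\begin{itemize}
\item[(H1)] Incomparable syllables are adjacent in $Y$. In particular, an antichain is good and has at most $\dim L+1$ elements.
\item[(H2)] If $x<z<y$, then every path in $Y$ from $x$ to $y$ has an interior vertex equal or adjacent to $z$.
\item[(H3)] If $y$ covers $x$, then $d(x,y)\le D$.
\item[(H4)] If the interval $[x,y]$ is good, then $d(x,y)\le2$.
\end{itemize}

For (H1), (H3) and (H4), make the syllables in question consecutive in the word, and consider the cosets through a common element. For (H2), take the Cayley graph of $A$ with respect to all powers of vertices, and delete the edges of the coset $z$ that are labeled by powers of $\bar z$. Every vertex of $Y$ outside the closed star of $z$ lies in one component of what remains, and $x$ and $y$ lie in different components.

By (H1) and (H2),
\begin{equation}\label{near}
z\ge x\ \text{ and }\ z\not\ge y\quad\Longrightarrow\quad d(x,z)\le d(x,y)+1,
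\end{equation}
and the same holds with the order reversed.

\subsection{Obstructed pairs}

Put $R=D+4$. A pair of syllables $x<y$ is \emph{obstructed} by a set $Z$ of syllables if $Z$ is bad, has diameter at most $R$, and has $x$ as a minimal and $y$ as a maximal element.

\begin{lemma}\label{step}
If $x<y$ and $d(x,y)\ge3$, then there is $y'$ with $x<y'\le y$ such that $(x,y')$ is obstructed by $[x,y']$.
\end{lemma}

\begin{proof}
Let $y'$ be the first element of a saturated chain from $x$ to $y$ with $d(x,y')\ge3$. Then $d(x,y')\le D+2$ by (H3). The interval is bad by (H4), and has diameter at most $D+4$ by (H2).
\end{proof}

\begin{lemma}\label{ramsey}
There is a constant $C=C(L)$ with the following property. For every chain of syllables, every vertex $w$ of $Y$ and every $n$, at most $C(n+1)$ pairs of consecutive members of the chain are obstructed and lie within distance $n$ of $w$.
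\end{lemma}

\begin{proof}
Join the first and the last members of the chain that lie within distance $n$ of $w$ by a path with at most $2n+1$ vertices. By (H2), every member between them lies in the closed star of a vertex of this path. Again by (H2), the syllables in a closed star form an order-convex set. So it suffices to bound the number of obstructed pairs
$$x_1<y_1\le x_2<y_2\le\dots\le x_m<y_m$$
lying in one closed star.

Color a pair $i<j$ by the set of labels of the interval $[x_i,x_j]$. These sets are good. If $m$ is large compared with $|V|$, Ramsey's theorem gives indices $i<j<k<l$ all of whose pairs have the same color $U$.

Let $Z$ obstruct $(x_j,y_j)$, and let $z\in Z$. If $z\not\ge x_i$, then $z$ is incomparable with all of $[x_i,x_j]$, because $x_j$ is minimal in $Z$. Hence $\bar z\in U^\perp$. If $z\not\le x_l$, then $z$ is incomparable with all of $[x_k,x_l]$, because $y_j$ is maximal in $Z$. Again $\bar z\in U^\perp$. In the remaining case $\bar z\in U$. So the labels of $Z$ lie in $U\cup U^\perp$, which is good by Lemma \ref{center}. This is a contradiction.
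\end{proof}

\subsection{The parameters}

We use two parameters
$$1\ll\eps\iv\ll\eta\iv,$$
chosen in this order. The letter $C$ stands for positive constants that depend only on $L$ and $Q$. The letter $M$ stands for constants that may also depend on $\eps$ and $\eta$. Both may change from line to line.

\section{Placing the load}

\subsection{Averaging two centers}

We regard points of a simplicial complex as probability measures on its vertices, with the $\ell^1$-norm $\|\cdot\|$.

Let $\Pi$ be the following finite complex. Its vertices are the pairs $(Z,+)$ and $(Z,-)$, where $Z\subseteq V$ is non-empty and good. A set of vertices spans a simplex if the sets $Z$ carrying the same sign form a chain under inclusion.

\begin{lemma}\label{xi}
There is a $Q$-equivariant Lipschitz map $\xi\colon\Pi\to L$ with the following property. If $v\in V$, and $c(Z)\in v^\perp$ for all $(Z,\pm)\in\supp\mu$, then $\supp\xi(\mu)\subseteq v^\perp$.
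\end{lemma}

\begin{proof}
For a simplex $\tau$ of $\Pi$, let $U$ be the set of the centers $c(Z)$ of its vertices. Let $L_\tau$ be the full subcomplex of $L$ spanned by $U^{\perp\perp}$. It contains $U$ and increases with $\tau$.

The stabilizer $S$ of $\tau$ fixes every vertex of $\tau$, and hence every element of $U$. We claim that $L_\tau^S$ is contractible. If $U$ is good, then $L_\tau$ is a cone whose apex $c(U^\perp)$ is fixed by $S$. If $U$ is bad, then $L_\tau=L$. The set $L^S$ contains $U$, so it is contractible by the hypothesis on $K$.

Send $(Z,\pm)$ to $c(Z)$, and extend by induction on skeleta, one orbit of simplices at a time. The boundary of $\tau$ has already been mapped into $L_\tau^S$, so the map extends to a piecewise linear map $\tau\to L_\tau^S$. The resulting map is equivariant and Lipschitz. If $U\subseteq v^\perp$, then $U^{\perp\perp}\subseteq v^\perp$.
\end{proof}

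For a non-zero positive measure $m$ supported on a simplex of $\Pi$, we write $\xi(m)$ for $\xi(m/\|m\|)$. Then
\begin{equation}\label{lip}
\|\xi(m)-\xi(m')\|\le C\,\|m-m'\|/\|m\|.
\end{equation}

\subsection{Projecting to $N$}

For $x\in A$ and $p\in L$, choose integers $n_v$, $v\in\supp p$, with $\sum n_v=\chi(x)$ and $|n_v-p(v)\chi(x)|\le1$. Put
$$[x,p]=x\prod_{v\in\supp p}v^{-n_v}\in N.$$
Different choices give elements within $d_N$-distance $C$ of each other.

\begin{lemma}\label{proj}
(a) $d_N([x,p],[x,p'])\le C(1+|\chi(x)|\,\|p-p'\|)$.

(b) If $\supp p\subseteq v^\perp$, then $d_N([x,p],[xv^{\pm1},p])\le C$.
\end{lemma}

\begin{proof}
(a) If the vertices $v$ lie in one simplex and $\sum k_v=0$, then $\prod v^{k_v}$ has length at most $\sum|k_v|$ in $N$. This proves the claim when $p$ and $p'$ lie in a common simplex. If their supports intersect, pass through the normalization of $\min(p,p')$. If the supports are disjoint, then $\|p-p'\|=2$, and we pass along an edge path of length at most $D$.

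(b) The vertex $v$ commutes with $\supp p$. So, up to the choice of rounding, the second element is $[x,p]\,v^{\pm1}w^{\mp1}$ with $w\in\supp p$.
\end{proof}

\section{Schedules}

Fix a heap. Every statement of this section has a dual, obtained by reversing both the order and the direction of time. The dual has the same proof.

\subsection{Importance and delays}

Write $\up z=\{y: y\ge z\}$, and put
$$\omega^+(z)=|\chi(\up z)|+\sum_{y\ge z}2^{-d(y,z)}|y|.$$
Define $\omega^-(z)$ dually. The \emph{importance} of $z$ is $\omega(z)=\min(\omega^+(z),\omega^-(z))$.

If $z\le y$, then by (\ref{near}) the set $\up z\setminus\up y$ lies within distance $d(z,y)+1$ of $z$. Therefore
\begin{equation}\label{up}
\omega^+(y)\le C\,\omega^+(z)\quad\text{whenever }z\le y\text{ and }d(z,y)\le2.
\end{equation}

For $x<y$ define the \emph{delay}
$$\delta(x,y)=\eps\,\max_Z\,\min_{z\in Z}\omega(z),$$
where $Z$ runs over the sets obstructing $(x,y)$. If there are none, the delay is $0$. Note that $\delta(x,y)\le\eps\min(\omega(x),\omega(y))$.

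The \emph{weight} of a chain $z_1<\dots<z_k$ is $\sum|z_i|+\sum\delta(z_i,z_{i+1})$. Let $T$ be the largest weight of a chain. A chain of weight $T$ is called \emph{critical}. Let $e(z)+|z|$ be the largest weight of a chain ending with $z$, and let $|z|+l(z)$ be the largest weight of a chain starting with $z$. The \emph{slack} of $z$ is
$$s(z)=T-e(z)-|z|-l(z)\ge0.$$
We read $z$ at unit speed during the interval $J_z=[\alpha(z),\beta(z)]$, where
$$\alpha(z)=e(z)+s(z)/2,\qquad \beta(z)=\alpha(z)+|z|=T-l(z)-s(z)/2 .$$

Let $x<y$. Both $e(y)-e(x)-|x|$ and $l(x)-l(y)-|y|$ are at least $\delta(x,y)$. Their mean is $\alpha(y)-\beta(x)$, and their difference is $s(x)-s(y)$. Hence the \emph{gap} $\gamma(x,y)=\alpha(y)-\beta(x)$ satisfies
\begin{equation}\label{gap}
\gamma(x,y)\ge\delta(x,y),\qquad |s(x)-s(y)|\le2\gamma(x,y).
\end{equation}

A \emph{move} adds $1$ to the exponent of one maximal syllable and subtracts $1$ from the exponent of another, or does the same to two minimal syllables.

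\begin{lemma}\label{stable}
A move changes $T$, and each of the numbers $e(z)$ and $l(z)$, by at most $C$.
\end{lemma}

\begin{proof}
Suppose the move involves the maximal syllables $w$ and $w'$. They are adjacent in $Y$. The number $\chi(\up z)$ changes only if $\up z$ contains exactly one of them. In that case $z$ is incomparable with the other, so $d(z,w)\le2$. The number $\omega^-(z)$ changes only if $z\in\{w,w'\}$. Thus $\omega(z)$ changes by at most $C2^{-d(z,w)}$.

It follows that the delay of an obstructed pair $(x,y)$ changes by at most $C2^{-d(y,w)}$. By Lemma \ref{ramsey}, the weight of any chain changes by at most $2+C\sum_n(n+R+1)2^{-n}$.
\end{proof}

\begin{lemma}\label{splice}
If $y\not\ge z$, then $l(y)\ge l(z)-C\omega^+(z)$.
\end{lemma}

\begin{proof}
This is clear if $y<z$, so suppose that $y$ and $z$ are incomparable. Take a chain of the largest weight starting with $z$. Its members that are not above $y$ form an initial segment. They are incomparable with $y$, so they lie within distance $2$ of $z$. Hence the sum of their lengths is at most $4\omega^+(z)$.

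By Lemma \ref{ramsey}, at most $C$ of them are followed by a non-zero delay. Each of these delays is at most $C\omega^+(z)$, by (\ref{up}). The rest of the chain lies above $y$, so its weight is at most $l(y)$.
\end{proof}

\subsection{Relevant syllables are important}

Fix a time $t\ge0$. A syllable $z$ is \emph{started} if $\alpha(z)\le t$, and \emph{unfinished} if $\beta(z)\ge t$. Let $a_t(z)$ be the part of its exponent that has been read. This real number has the sign of $a(z)$, and its absolute value is the length of $J_z\cap[0,t]$. The size of the load is
$$\Lambda=\Big|\sum_z a_t(z)\Big|.$$
Put
$$b(z)=\operatorname{dist}(t,J_z)+s(z)/4,\qquad B=\min_z b(z).$$
We call $z$ \emph{relevant} if $b(z)\le B+\eta\Lambda$. It follows from (\ref{gap}) that, for $x<y$,
\begin{equation}\label{mono}
\begin{array}{ll}
b(y)\ge b(x)+\gamma(x,y)/2&\text{ if $x$ is unfinished},\\[2pt]
b(x)\ge b(y)+\gamma(x,y)/2&\text{ if $y$ is started}.
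\end{array}
\end{equation}
Every syllable is started or unfinished, so the relevant syllables form an order-convex set.

The next lemma is the main step of the proof.

\begin{lemma}\label{main}
If $\Lambda>0$, then $\omega(z)\ge\Lambda/C$ for every relevant syllable $z$.
\end{lemma}

\begin{proof}
The members of a critical chain have zero slack, and their intervals and delays fill $[0,T]$. If $t$ lies in the interval of a member, call this member both $u$ and $v$. Otherwise $t$ lies in a positive delay between consecutive members $u<v$. In either case $u$ is started, $v$ is unfinished and $d(u,v)\le R$. Call a syllable \emph{near} if it lies within distance $2R$ of $v$.

{\bf Step 1.} Let $z$ be near, and let $y$ be at distance more than $4R+1$ from $v$. By (H1), $y$ is comparable with each of $u$, $v$ and $z$. By (H2), it does not lie between two of them. So either $y$ is above all three and nothing of it has been read, or $y$ is below all three and has been read completely.

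Write $F(y)=|y|-|a_t(y)|$ for the unread length of $y$. We have shown that the following syllables lie within distance $4R+1$ of $v$: all $y\ge z$ with $a_t(y)\ne0$, and all $y\not\ge z$ with $F(y)>0$.

{\bf Step 2.} Put
$$\Omega=\Lambda+\sum_y2^{-d(y,v)}F(y).$$
We claim that $B\le C\eps\Omega$. If $u=v$, then $B=0$. Otherwise nothing of $\up v$ has been read. The sum of all exponents is zero, so Step 1 with $z=v$ gives
$$|\chi(\up v)|\le\Lambda+\sum_{y\not\ge v}F(y)\le C\Omega .$$
Hence $\omega^+(v)\le C\Omega$, and $B\le b(v)\le\delta(u,v)\le C\eps\Omega$.

{\bf Step 3.} Let $z$ be near, and put $W=\sum_{y\not\ge z}F(y)$. We have
$$\Lambda\le|\chi(\up z)|+\sum_{y\ge z}|a_t(y)|+W .$$
By Step 1, the middle sum is at most $C\omega^+(z)$. Therefore
$$\Omega\le C(\omega^+(z)+W).$$

To bound $W$, use (H1) and Dilworth's theorem to split the syllables $y\not\ge z$ with $F(y)>0$ into at most $\dim L+1$ chains. Take one of these chains. Let $y$ be its last member and $W_1$ its total unread length. Then $t+W_1\le\beta(y)\le T-l(y)$. On the other hand,
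$$T-l(z)=\beta(z)+s(z)/2\le t+|z|+2b(z).$$
By Lemma \ref{splice}, $W_1\le|z|+2b(z)+C\omega^+(z)$. Since $|z|\le\omega^+(z)$, we obtain
$$\Omega\le C(\omega^+(z)+b(z)).$$

If $z$ is also relevant, then $b(z)\le(C\eps+\eta)\Omega$ by Step 2. For small $\eps$ and $\eta$ this gives $\Lambda\le\Omega\le C\omega^+(z)$. The dual argument gives $\Lambda\le C\omega^-(z)$. So the lemma holds for near syllables.

{\bf Step 4.} It remains to show that every relevant syllable $z$ is near. If $z$ is neither above $v$ nor below $u$, this follows from (H1) and (H2).

Suppose that $z>v$ and $d(v,z)\ge3$. By Lemma \ref{step}, there is $z'\le z$ such that $(v,z')$ is obstructed by $[v,z']$. The elements of this interval are near. They are unfinished and not above $z$, so they are relevant by (\ref{mono}). By Step 3, $\delta(v,z')\ge\eps\Lambda/C$. Now (\ref{gap}) and (\ref{mono}) give
$$b(z')\ge b(v)+\eps\Lambda/C>B+\eta\Lambda,$$
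a contradiction. So a relevant $z>v$ lies within distance $2$ of $v$. Dually, a relevant $z<u$ lies within distance $2$ of $u$.
\end{proof}

\subsection{The past center and the future center}

Put
$$b^-(z)=b(z)+\max(\alpha(z)-t,0),\qquad b^+(z)=b(z)+\max(t-\beta(z),0).$$
Thus $\min(b^-,b^+)=b$. For $\theta\in[B,B+\eta\Lambda]$, let $P^\pm_\theta$ be the set of syllables with $b^\pm\le\theta$, and let $Z^\pm_\theta$ be its set of labels. These syllables are relevant, and at least one of the two sets $P_\theta^\pm$ is non-empty.

\begin{lemma}\label{good}
If $\Lambda>0$, then the sets $P^\pm_\theta$ are good.
\end{lemma}

\begin{proof}
By duality it suffices to consider $P=P_\theta^-$. Let $x<y$ be elements of $P$. Since $b(y)\ge B$, we have $\alpha(y)\le t+\eta\Lambda$. The function $b$ is $1$-Lipschitz in time. So (\ref{mono}), applied at the time $\max(t,\alpha(y))$, gives
\begin{equation}\label{six}
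\gamma(x,y)\le6\eta\Lambda .
\end{equation}

All syllables of $[x,y]$ are relevant. If $d(x,y)\ge3$, then Lemmas \ref{step} and \ref{main} give $y'\le y$ with
$$\gamma(x,y)\ge\gamma(x,y')\ge\delta(x,y')\ge\eps\Lambda/C,$$
contrary to (\ref{six}). Together with (H1), this shows that $P$ has diameter at most $2$.

Suppose that $P$ is bad. Then it is not an antichain, so it has a minimal element $x$ and a maximal element $y$ with $x<y$. This pair is obstructed by $P$. Hence $\delta(x,y)\ge\eps\Lambda/C$, again contrary to (\ref{six}).
\end{proof}

We can now define a measure $m_t$ on the vertices of $\Pi$. The mass of $(Z,\pm)$ is the length of the set of $\theta\in[B,B+\eta\Lambda]$ with $Z^\pm_\theta=Z$. The sets $Z_\theta^\pm$ increase with $\theta$, so $m_t$ is supported on a simplex. Moreover
\begin{equation}\label{mass}
\|m_t\|\ge\eta\Lambda .
\end{equation}

Call a syllable \emph{current} at time $t$ if it is started or minimal, and is also unfinished or maximal. In particular, $z$ is current at every time in $J_z$.

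\begin{lemma}\label{current}
If $z$ is current at time $t$, then $c(Z)\in\bar z^\perp$ for every $(Z,\pm)\in\supp m_t$.
\end{lemma}

\begin{proof}
Let $Z=Z_\theta^\pm$. If $y>z$, then $z$ is unfinished. If $y<z$, then $z$ is started. In both cases (\ref{mono}) gives $b^\pm(y)\ge b^\pm(z)$. So either $z\in P^\pm_\theta$, or $z$ is incomparable with every element of $P^\pm_\theta$. Thus $\bar z\in Z\cup Z^\perp$, and the claim follows from the definition of $c(Z)$.
\end{proof}

\begin{lemma}\label{meas}
(a) If we apply a move, or change $t$ by at most $1$, then $\Lambda$ changes by at most $M$, and $m_t$ changes by at most $M$ in norm.

(b) Adding a maximal or a minimal syllable with exponent zero changes neither $T$, nor the other intervals $J_z$, nor $m_t$.
\end{lemma}

\begin{proof}
(a) By Lemma \ref{stable}, the slacks and the ends of all intervals change by at most $M$. Hence so do $b^\pm$ and $B$. By (H1), at most $M$ syllables with non-zero exponents have intervals that come within $M$ of $t$. Hence $\sum_z a_t(z)$ changes by at most $M$.

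A vertex $v$ enters $Z^\pm_\theta$ at the value $\theta=\min\{b^\pm(z):\bar z=v\}$, and this value changes by at most $M$. So the sets $Z^\pm_\theta$ are unchanged for all $\theta$ outside a set of length at most $M|V|$.

(b) The new syllable has importance zero, and the other importances do not change. So it creates no delays and adds no weight to any chain. If $\Lambda=0$, then $m_t=0$. If $\Lambda>0$, then the new syllable is not relevant, by Lemma \ref{main}.
\end{proof}

\subsection{The paths}

Round every $a_t(z)$ toward zero. Let $x_t\in A$ be the product of the syllables with these exponents, taken in an order compatible with the heap. Then $|\chi(x_t)|\le\Lambda+C$. Define
$$\pi(t)=[x_t,\xi(m_t)]\in N.$$
If $\Lambda=0$, we use any point of $L$ in place of $\xi(m_t)$. For the heap of $g\in N$ we denote this path by $\pi_g$, and its duration $T$ by $T(g)$. Then $\pi_g(0)=1$, and $\pi_g(t)=g$ for $t\ge T(g)$.

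\begin{lemma}\label{paths}
Let $g\in N$ and $q\in Q$, and let each of $a,b$ be a generator of $N$ or $1$. Then
\begin{enumerate}
\item[(1)] $d_N(\pi_g(t),\pi_g(t'))\le M$ whenever $|t-t'|\le1$;
\item[(2)] $|T(agb)-T(g)|\le M$ and $d_N(a\pi_g(t),\pi_{agb}(t))\le M$;
\item[(3)] $T(q(g))=T(g)$ and $d_N(q(\pi_g(t)),\pi_{q(g)}(t))\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (3) holds because every step of the construction is $Q$-equivariant, apart from choices that move $\pi(t)$ a bounded distance.

In (2) we may treat $a$ and $b$ separately. Let $a=1$ and $b=vw\iv$. If the heap of $g$ has no maximal syllable labeled by $v$, add one with exponent zero, and do the same for $w$. Now apply a move to these two syllables, and delete them if their exponents have become zero. The result is the heap of $gb$. By Lemma \ref{meas}(b), it suffices to compare two heaps that differ by a move. Lemma \ref{stable} gives the bound for $T$.

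We treat this comparison and statement (1) together. Let $(x,m)$ and $(x',m')$ be the two values of $(x_t,m_t)$. Choose $M_0$ larger than the change in $t$ plus the change in the ends of all intervals. Let $U$ consist of the syllables whose intervals meet $[t-M_0,t+M_0]$, together with the maximal syllables changed by the move that start by the time $t+M_0$. Every element of $U$ is current at some time within $M_0$ of $t$.

A syllable outside $U$ is either absent from both $x$ and $x'$, or belongs to their common prefix. The exponents of an element of $U$ in $x$ and in $x'$ differ by at most $M$. The non-minimal elements of $U$ start after $t-M_0$, so they contribute at most $M$ letters to $x$ and to $x'$. The minimal elements of $U$ commute with each other, so their common parts cancel. Thus $x\iv x'$ is a word of length at most $M$ in the labels of $U$.

Suppose that $\Lambda$ is smaller than a given constant. Then the two points of $N$ are at a bounded distance in $A$. They are therefore at a bounded distance in $N$, since balls in $A$ are finite.

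Now suppose that $\Lambda$ is large. Let $\tilde m$ be the restriction of $m$ to those vertices $(Z,\pm)$ for which $c(Z)\in\bar z^\perp$ for all $z\in U$. There are at most $|V|$ labels, so Lemmas \ref{current} and \ref{meas}(a) give $\|m-\tilde m\|\le M$ and $\|m'-\tilde m\|\le M$. By (\ref{lip}) and (\ref{mass}), the point $\xi(\tilde m)$ is within $M/\Lambda$ of both $\xi(m)$ and $\xi(m')$. By Lemma \ref{xi}, its support lies in $\bar z^\perp$ for every $z\in U$. Therefore, by Lemma \ref{proj}, consecutive terms of the sequence
$$[x,\xi(m)],\quad[x,\xi(\tilde m)],\quad[x',\xi(\tilde m)],\quad[x',\xi(m')]$$
are at distance at most $M$.

The case $b=1$ is dual. The move now involves two minimal syllables, and we compare $ax_t$ with the corresponding element for $ag$. Each of these two elements is $ag$ times the inverse of the unread part of its heap, so the same argument applies with suffixes in place of prefixes.
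\end{proof}

\section{Proofs of Theorems \ref{t:main} and \ref{t:bb}}

\subsection{Semihyperbolicity}

The paths $\pi_g$ may stand still for a long time, so they need not be quasi-geodesics. The factor $\Z^2$ corrects this.

\begin{lemma}\label{square}
Suppose that for every element $g$ of a finitely generated group $\Gamma$ we have a path $\pi_g\colon[0,T(g)]\to\Gamma$ from $1$ to $g$. Suppose these paths satisfy the analogues of (1) and (2) in Lemma \ref{paths}. Then $\Gamma\times\Z^2$ is semihyperbolic.
\end{lemma}

\begin{proof}
By (2), $T=T(g)\le M|g|+M$. Let $f=(f_1,f_2)\colon[0,T]\to\mathbb R^2$ traverse the triangle with vertices $(0,0)$, $(2T/3,T/3)$ and $(T/3,2T/3)$, starting at the origin and spending time $T/3$ on each side. For an absolute constant $c>0$,
$$f_i(t)\ge c\min(t,T-t),\qquad |f(t)-f(t')|\ge c\min(|t-t'|,\,T-|t-t'|).$$

We go to $(g,n_1,n_2)$ in three stages.
\begin{itemize}
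\item First go straight to $(1,n_1,0)$.
\item Then follow $(\pi_g(t),\,n_1+f_1(t),\,f_2(t))$, rounded to the lattice.
\item Finally go straight from $(g,n_1,0)$ to $(g,n_1,n_2)$.
\end{itemize}
Multiplying by a generator on either side changes the duration of each stage by a bounded amount, and changes $f$ by a bounded amount. So (\ref{ft}) holds. The speed of the path is bounded.

Consider a subpath whose ends are at distance $r$, and which covers the interval $[t,t']$ of the middle stage. We claim that $t'-t\le M(r+1)$. Fix a small $\kappa>0$, depending on $M$.

If $t'-t\ge(1-\kappa)T$, then $\pi_g(t)$ and $\pi_g(t')$ are at distance at least $|g|-2M\kappa T-2M$. The claim follows, since $\kappa$ is small and $T\le M|g|+M$.

Otherwise the subpath meets at most one of the two outer stages. If it meets the first, then $t=0$, and the last coordinates of its ends differ by $f_2(t')\ge c\kappa t'$. If it meets the third, use $f_1$ in the same way. If it meets neither, use the second inequality for $f$. This proves the claim.

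The middle stage changes each coordinate of $\Z^2$ by at most $2(t'-t)$. So the parts of the subpath in the outer stages have length at most $M(r+1)$ too. Hence the paths are uniform quasi-geodesics.
\end{proof}

{\bf Proof of Theorem \ref{t:bb}.} Generate $\Gamma=N\rtimes Q$ by $Q$ and the generators of $N$. To reach $gq$, where $g\in N$ and $q\in Q$, follow $\pi_g$ and then make one more step.

Right multiplication by a generator of $\Gamma$ either changes only $q$, or multiplies $g$ on the right by a generator of $N$. Left multiplication either multiplies $g$ on the left by a generator of $N$, or replaces $g$ with its image under an element of $Q$. So, by Lemma \ref{paths}, these paths satisfy the hypotheses of Lemma \ref{square}. $\Box$

\subsection{Non-solvable subgroups}

We use the following theorem of Oliver \cite{Ol}, which is the case of the family of solvable subgroups in his result on separating families.

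\begin{quote}
Every finite group $Q$ acts smoothly on a disk so that the fixed set of each solvable subgroup is a disk, and the fixed set of each non-solvable subgroup is empty.
\end{quote}

Let $Q$ be non-solvable, and let $K$ be an equivariant triangulation of such a disk. By Theorem \ref{t:bb}, the group
$$G=(N\rtimes Q)\times\Z^2$$
is semihyperbolic. It contains $N\times\Z^2$, a group of type $F$, as a subgroup of finite index. Right-angled Artin groups are linear over $\Z$ \cite{DJ}, so $G$ is too.

\begin{rk}
For $Q=A_5$ the complex $K$ can be given explicitly. Let $X$ be the subdivided $2$-skeleton of the Poincar\'e dodecahedral space. The group $A_5$ acts on $X$ without fixed points, and the fixed set of every proper subgroup is acyclic \cite{OSe}. So we may take the join $K=X*X$.
\end{rk}

The next lemma is due to Leary and Nucinkis \cite{LN}. We include the short proof.

\begin{lemma}\label{ln}
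Let $v\in V$. The subgroups $Q_n=v^nQv^{-n}$, $n\in\Z$, lie in $N\rtimes Q$ and are pairwise non-conjugate in $G$.
\end{lemma}

\begin{proof}
Extend $\chi$ to $A\rtimes Q$ by sending $Q$ to $0$. Its kernel is $N\rtimes Q$, which therefore contains every $Q_n$.

If $Q$ fixes a non-trivial element of $A$, then the labels of the minimal syllables of that element span a $Q$-invariant simplex of $L$. This is impossible, since $K^Q=\emptyset$. Hence $Q$ is its own normalizer in $A\rtimes Q$.

Suppose that $gQ_ng\iv=Q_k$ with $g\in N\rtimes Q$. Then $v^{-k}gv^n\in Q$, and applying $\chi$ gives $n=k$. The factor $\Z^2$ is central, so it does not affect conjugacy.
\end{proof}

\subsection{Solvable subgroups}

\begin{lemma}\label{solv}
Let $\Gamma$ be a semihyperbolic group of finite virtual cohomological dimension, and let $Q$ be a finite solvable group. Then $\Gamma$ has finitely many conjugacy classes of subgroups isomorphic to $Q$.
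\end{lemma}

\begin{proof}
We use induction on $|Q|$. A non-trivial finite solvable group has a normal subgroup of prime index $p$. By induction, it suffices to show that for each finite subgroup $F\le\Gamma$, the group $W=N_\Gamma(F)/F$ has finitely many conjugacy classes of subgroups of order $p$.

The centralizer of $F$ is semihyperbolic, so it has type $FP_\infty$ \cite{AB}. It has finite index in $N_\Gamma(F)$. Intersecting it with a torsion-free subgroup of finite index in $\Gamma$, we see that $W$ has a normal subgroup $W_0$ of finite index and of type $FP$.

The rest is Brown's argument \cite[IX.13]{Bro}. The group $W$ acts properly on a finite-dimensional contractible complex $E$ in which finite subgroups have contractible fixed sets. Let $\bar S\le W/W_0$ have order $p$. The $W_0$-conjugacy classes of subgroups of order $p$ that map onto $\bar S$ correspond to the components of $(E/W_0)^{\bar S}$. By Smith's inequality, the number of these components is at most $\dim H_*(W_0;\mathbb F_p)$, which is finite.
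\end{proof}

{\bf Proof of Theorem \ref{t:main}.} If $Q$ is not solvable, then the group $G$ above satisfies (2) by Lemma \ref{ln}. It is linear over $\Z$ and virtually of type $F$. If $Q$ is solvable, then (2) fails by Lemma \ref{solv}. $\Box$

\end{document}
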